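\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\fin}{f_{\mathrm{in}}}
\newcommand{\phom}{\phi_{\mathrm{hom}}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cP}{\mathcal{P}}

\title{Collapse and freeze-out of large periodic solutions of the\\ Vlasov-Nordstr\"om-Fokker-Planck system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Vlasov-Nordstr\"om-Fokker-Planck system models a self-gravitating gas in a thermal bath, within a relativistic scalar theory of gravity. Without the bath it is the Nordstr\"om-Vlasov system. We determine the long time behavior of solutions on the three-dimensional torus, with no smallness or symmetry assumption. For all smooth non-vacuum data with compact momentum support, both without collisions and with diffusion and friction, the potential is a linearly decreasing function of time plus a free wave, up to an error whose exact exponential order we find. The particle density converges strongly to a freely streaming massless profile. The same holds for diffusion without friction if the mean of the potential is initially non-increasing, or if the diffusion constant is below a threshold set by the data. As a consequence, the collisionless spacetimes begin and end in curvature singularities and are $C^2$-inextendible.
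\end{abstract}

\section{Introduction}
The Vlasov-Nordstr\"om-Fokker-Planck (VNFP) system of Alc\'antara and Calogero~\cite{AC} couples a relativistic diffusion in momentum to a scalar gravitational field. On the torus $\T^3=\R^3/\mathbb{Z}^3$ it reads
\begin{align}
&\partial_tf+v\cdot\nabla_xf-\frac{e^{2\phi}}{p^0}\nabla_x\phi\cdot\nabla_pf=\sigma e^{2\phi}\,\nabla_p\cdot(D\nabla_pf+\nu pf),\label{FP}\\
&\Box\phi:=\partial_t^2\phi-\Delta_x\phi=-\mu,\qquad \mu=e^{2\phi}\int_{\R^3}\frac{f}{p^0}\,dp,\qquad t>0,\ x\in\T^3,\ p\in\R^3,\label{N}
\end{align}
where
\[
p^0=\sqrt{e^{2\phi}+|p|^2},\qquad v=\frac{p}{p^0},\qquad D=\frac{e^{2\phi}I+p\otimes p}{p^0}.
\]
Here $f(t,x,p)\geq0$ is the particle density and $\phi(t,x)$ is the potential, which defines the metric $\mathfrak g=e^{2\phi}(-dt^2+dx^2)$. The constant $\sigma\geq0$ measures the strength of the collisions with the bath. The friction parameter $\nu\geq 0$ is the inverse temperature of the bath. For $\sigma=0$ we obtain the Nordstr\"om-Vlasov system, a much studied model for the Einstein-Vlasov system.

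The Cauchy problem for the Nordstr\"om-Vlasov system on $\R^3$ is well understood. Local classical and global weak solutions were found by Calogero and Rein~\cite{CR1,CR2}, and Calogero~\cite{C06} proved that classical solutions are global for data of any size. Less is known about what solutions do at late times. Small solutions on $\R^3$ disperse~\cite{Fr,FJS,W}, while others are static~\cite{C03}. In the cosmological setting, Alc\'antara, Calogero and Pankavich~\cite{ACP} studied spatially homogeneous solutions with $\sigma>0$ and $\nu=0$. They showed that $\phi\to-\infty$ linearly and that $f$ does not vanish in the limit. Chang, Liu and Yang~\cite{CLY} then treated small inhomogeneous perturbations of homogeneous solutions. We know of no result on the asymptotics of large inhomogeneous periodic solutions, even for $\sigma=0$. For the Einstein-Vlasov system, large data results of this kind, such as~\cite{AR}, rely on symmetry.

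We solve this problem for all data in the collisionless case and in the case $\sigma,\nu>0$. We prove that
\[
\phi(t,x)=\gamma-\beta t+w(t,x)+O(e^{-2\beta t}),\qquad f(t,x,p)-f_\infty\Big(x-t\frac{p}{|p|},p\Big)\to0,
\]
where $\beta>0$, $w$ is a bounded free wave, and $f_\infty$ carries the whole mass. For $\sigma>0$ and $\nu=0$ we reach the same conclusion under an additional condition, stated in Theorem~\ref{main}.

The guiding idea is that of~\cite{ACP}. An inequality between mass and energy forces the potential downwards, and then the factor $e^{2\phi}$ in front of the interactions is integrable in time. The mechanism can be seen in the equation
\begin{equation}\label{toy}
\ddot y=-\Gamma e^{2y},\qquad\Gamma>0,
\end{equation}
all of whose solutions have the form
\[
e^{2y(t)}=\frac{\beta^2}{\Gamma\cosh^2(\beta(t-t_0))},\qquad\beta>0.
\]
However fast $y$ rises at first, it ends up falling linearly. A process that runs at the rate $e^{2y}$ therefore acts only for a finite effective time. We show that the spatial mean of $\phi$ is a subsolution of~\eqref{toy}.

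Three new difficulties appear without homogeneity. First, the matter could hide in deep wells of the potential, where it hardly acts as a source. Liouville's theorem, or the entropy, rules this out. Second, the fall of the mean has to be turned into a pointwise bound. For this we use the positivity of the three-dimensional wave kernel and an $H^2$ estimate for $\phi$. Third, small coefficients do not by themselves control a large solution, so we need momentum and regularity estimates that are uniform in time and survive the limit in which the particles become massless.

Several tools are borrowed. The Feynman-Kac formula is used as in~\cite{ACP}, and the regularization is modeled on~\cite{CR2}. The momentum bound adapts Calogero's argument~\cite{C06} to stochastic paths and infinite time. That argument rests on the representation formula of~\cite{CR1,GS} and on a lemma of Pallard~\cite{Pa}. The $H^2$ bound is a form of the non-resonant smoothing of Bouchut, Golse and Pallard~\cite{BGP}. The strong convergence of $f$ uses commutator estimates in the manner of~\cite{DL,LL}.

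Section~\ref{sec2} contains the main theorem, its proof, and its consequences for the spacetime. In Section~\ref{sec3} we identify the limit of the particle density. Algebraic identities are gathered in an appendix.

\section{Main result}\label{sec2}
We write $\partial\phi=(\partial_t\phi,\nabla_x\phi)$, $\|\cdot\|_q$ for the $L^q$ norm, and $\bar\phi=\int_{\T^3}\phi\,dx$. Functions on $\T^3$ are identified with periodic functions on $\R^3$. Throughout, the data $(f,\phi,\partial_t\phi)|_{t=0}=(\fin,\phi_0,\phi_1)$ satisfy
\[
0\leq\fin\in C_c^\infty(\T^3\times\R^3),\qquad M:=\iint\fin\,dp\,dx>0,\qquad\phi_0,\phi_1\in C^\infty(\T^3).
\]
The solution of $\Box\phom=0$ with data $(\phi_0,\phi_1)$ has all its derivatives bounded for all times. We set
\[
U(t)=\max_x\phom(t,x),\qquad\rho=\int f\,dp,\qquad E(t)=\iint p^0f\,dp\,dx+\frac12\|\partial\phi(t)\|_2^2.
\]

By a \emph{solution} we mean a distributional solution on $[0,\infty)$ such that $f$ is weakly continuous in $t$ and, on each bounded time interval, $0\leq f\leq Ce^{-c|p|}$ for some $C,c>0$ and $(\phi,\partial_t\phi)$ is bounded in $H^2\times H^1$. By a \emph{classical solution} we mean a pointwise solution on $[0,\infty)$ with $\phi\in C^2$, $0\leq f\in C^1$, and $\nabla_p^2f$ continuous if $\sigma>0$. We also require that $f$ and these derivatives decay faster than any power of $|p|$, locally uniformly in $t$.

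\begin{theorem}\label{main}
For all $\sigma,\nu\geq0$ there is a solution of~\eqref{FP}-\eqref{N} with the given data, and it conserves the mass. Assume one of the following:
\begin{itemize}
\item[(a)] $\sigma=0$;
\item[(b)] $\sigma>0$ and $\nu>0$;
\item[(c)] $\sigma>0$, $\nu=0$, and either $\bar\phi_1\leq0$ or $\sigma\leq\sigma_*$, where $\sigma_*>0$ depends only on the data.
\end{itemize}
Then this solution, and every classical solution with the same data, has the following properties. There are $\beta>0$, $\gamma\in\R$, and a solution $w$ of $\Box w=0$ with $\bar w=0$ and $(w,\partial_tw)\in C(\R;H^2\times H^1)$, such that
\begin{equation}\label{expansion}
\phi=\gamma-\beta t+w-\Psi,\qquad\Psi\geq0,\qquad ce^{-2\beta t}\leq\|\Psi(t)\|_\infty+\|\partial\Psi(t)\|_2\leq Ce^{-2\beta t}.
\end{equation}
Moreover, for all $t\geq0$,
\begin{equation}\label{bounds}
|\phi+\beta t|\leq C,\qquad\|\partial\phi(t)\|_{H^1}\leq C,\qquad f\leq Ce^{-c|p|},\qquad\sigma\int_0^\infty\!\!\iint e^{2\phi}\,\nabla_pf\cdot D\nabla_pf\leq C,
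\end{equation}
with constants $C,c>0$ independent of time.
\end{theorem}

One case is left out: $\nu=0$, $\bar\phi_1>0$ and $\sigma>\sigma_*$. There we prove that the conclusions hold whenever $\sup_tE(t)<\infty$, but we cannot exclude unbounded heating. We do not discuss uniqueness for $\sigma>0$. For $\sigma=0$ a unique classical solution exists, see Section~\ref{geometry}. The proof of Theorem~\ref{main} takes up the next six subsections.

\subsection{The regularized system}
Let $\eta=\eta_n$ be smooth even probability densities on $\T^3$ that tend to the Dirac mass. Let $\chi(p)=\chi_1(|p|/n)$, where $\chi_1$ is smooth, non-increasing, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Then $|\nabla\chi^2|\leq C$ and $-C\leq\nabla\cdot(\chi^2p)\leq3$ uniformly in $n$. We consider
\begin{equation}\label{reg}
\begin{aligned}
&\partial_tf+v\cdot\nabla_xf-\frac{e^{2\phi}}{p^0}\nabla_x\phi\cdot\nabla_pf=\sigma e^{2\phi}\,\nabla_p\cdot\big(\chi^2(D\nabla_pf+\nu pf)\big),\\
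&\phi=\eta*\varphi,\qquad\Box\varphi=-\eta*\mu,
\end{aligned}
\end{equation}
with data $(\fin,\phi_0,\phi_1)$ for $(f,\varphi,\partial_t\varphi)$. Classical solutions of the VNFP system are included as the case $n=\infty$, in which $\eta=\delta$ and $\chi=1$. By Kirchhoff's formula,
\begin{equation}\label{kirch}
\phi=\eta*\phom-\eta*\eta*u,\qquad u(t,x)=\frac1{4\pi}\int_{|y-x|\leq t}\mu(t-|y-x|,y)\,\frac{dy}{|y-x|}\geq0.
\end{equation}
In particular $\phi\leq U$.

For fixed $(t,x,p)$ let $(X_\tau,P_\tau)$, $0\leq\tau\leq t$, start at $(x,p)$ and solve
\begin{equation}\label{sde}
dX=-v\,d\tau,\qquad dP=\Big[\frac{e^{2\phi}}{p^0}\nabla_x\phi+\sigma e^{2\phi}\big(\nabla_p\cdot(\chi^2D)+\nu\chi^2p\big)\Big]d\tau+\sqrt{2\sigma}\,e^\phi\chi D^{1/2}dW.
\end{equation}
The coefficients are evaluated at $(t-\tau,X_\tau,P_\tau)$, and $W$ is a Brownian motion in $\R^3$. The Feynman-Kac formula is
\begin{equation}\label{FK}
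f(t,x,p)=\mathbb E\Big[\fin(X_t,P_t)\exp\Big(\sigma\nu\int_0^te^{2\phi}\,\nabla_p\cdot(\chi^2p)\,d\tau\Big)\Big].
\end{equation}
For a classical solution it follows from It\^o's formula, since the coefficients of~\eqref{sde} are locally Lipschitz and grow at most linearly.

Let now $n<\infty$ and let $\phi\in C([0,\infty);C^\infty(\T^3))$ be given. The coefficients then have bounded $(x,p)$-derivatives of all orders on bounded time intervals. Hence~\eqref{FK} defines a non-negative solution of the first equation in~\eqref{reg}, smooth in $(x,p)$, see~\cite[Chapter~2]{Kr}. Its support is bounded on bounded time intervals, because for $|p|>2n$ there is no noise and the drift is bounded. Its mass is $M$.

Suppose that $\phi\leq U$. Form $\mu$ from $f$ and $\phi$, and let $\phi'$ be the right side of~\eqref{kirch}. Then $\phi'\leq U$. Since $\|\mu\|_1\leq Me^U$, the function $\phi'$ is bounded in every $C^1([0,T];C^k)$ by constants that do not depend on $\phi$. The functions obeying these bounds form a convex set with compact closure in $C([0,\infty);C^\infty)$. The map $\phi\mapsto\phi'$ preserves this closure, and it is continuous by the $L^2$ estimate for the difference of two solutions of the linear equation. The Schauder-Tychonoff theorem thus gives a global solution of~\eqref{reg} for every $n<\infty$.

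Let $E_n$ be defined like $E$, with $\partial\varphi$ in place of $\partial\phi$. Then $E\leq E_n$, and $E_n(0)$ tends to the energy of the data.

\begin{lemma}\label{basic}
For $n\leq\infty$ we have
\begin{equation}\label{energy}
\dot E_n\leq3\sigma\iint e^{2\phi}f,\qquad\frac{d}{dt}\|f\|_2^2+2\sigma\iint e^{2\phi}\chi^2\,\nabla_pf\cdot D\nabla_pf\leq3\sigma\nu\iint e^{2\phi}f^2.
\end{equation}
If $\sigma\nu=0$, then $f\leq\|\fin\|_\infty$. If $\sigma\nu>0$, then $E_n+\iint f\log^+f$ is bounded uniformly in $t$ and $n$.
\end{lemma}
\begin{proof}
The transport field is Hamiltonian with Hamiltonian $p^0$. It changes $\iint p^0f$ at the rate $\int\mu\,\partial_t\phi$, and the field energy changes at the opposite rate. Since $\nabla_pp^0=v$ and $Dv=p$,
\[
\dot E_n=-\sigma\iint e^{2\phi}\chi^2\,p\cdot(\nabla_pf+\nu vf)=\sigma\iint e^{2\phi}f\big(\nabla_p\cdot(\chi^2p)-\nu\chi^2p\cdot v\big).
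\]
This gives the first inequality. The second follows on multiplying the equation by $f$, and the $L^\infty$ bound follows from~\eqref{FK}. Next,
\[
\frac d{dt}\Big(\nu E_n+\iint f\log f\Big)=-\sigma\iint e^{2\phi}\chi^2\,\frac{|D^{1/2}(\nabla_pf+\nu vf)|^2}{f}\leq0.
\]
To justify the inequality one uses $\log(f+\varepsilon)$ as multiplier and lets $\varepsilon\to0$. Distinguishing whether or not $f\geq e^{-\nu|p|/2}$ shows that $f\log^-f\leq\frac\nu2|p|f+e^{-\nu|p|/4}$. The last claim follows.
\end{proof}

The following estimate serves twice, for existence on finite intervals and for the asymptotics. It is essential that its constants do not depend on $T$.

\begin{proposition}\label{uniform}
Let $n\leq\infty$ and suppose that, for some $A,\kappa>0$,
\begin{equation}\label{H}
e^{\phi(t,x)}\leq Ae^{-\kappa t}\quad\text{on }[0,T]\times\T^3.
\end{equation}
Then there are $C,c>0$, depending only on the data and on $\sigma,\nu,A,\kappa$, such that on $[0,T]$
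\[
f\leq Ce^{-c|p|},\qquad\|\partial\phi(t)\|_{H^1}\leq C,\qquad\sigma\int_0^T\!\!\iint e^{2\phi}\chi^2\,\nabla_pf\cdot D\nabla_pf\leq C.
\]
\end{proposition}

In Sections~\ref{nord}-\ref{second} we assume~\eqref{H}, and all constants are of this kind. Put $L=\exp(\sigma\nu A^2/2\kappa)$. By~\eqref{FK}, $f\leq F:=L^3\|\fin\|_\infty$. Lemma~\ref{basic} now gives $E\leq C$ and the last bound of the proposition. Optimizing $\int f|p|^{-1}dp\leq2\pi FR^2+R^{-2}\int|p|f\,dp$ over $R$ yields $\mu\leq Ce^{2\phi}(\int|p|f\,dp)^{1/2}$. Hence
\begin{equation}\label{L2}
\|\partial\phi(t)\|_2\leq C,\qquad\|\mu(t)\|_2\leq Ce^{-2\kappa t}.
\end{equation}

\subsection{The Nordstr\"om equation}\label{nord}
For a unit vector $\omega$ we define
\[
\ell=p^0+\omega\cdot p,\qquad h=\frac{e^{2\phi}}{\ell},\qquad\vartheta=\frac{h}{p^0},\qquad m_\omega=\int hf\,dp,\qquad j_\omega=\int vhf\,dp.
\]
We have $0<\vartheta\leq2$, because $\ell\geq p^0-|p|\geq e^{2\phi}/(2p^0)$. Multiplying the first equation of~\eqref{reg} by $h$ and integrating in $p$ gives (see the appendix)
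\begin{equation}\label{moment}
m_\omega+\omega\cdot j_\omega=\mu,\qquad\partial_tm_\omega+\nabla_x\cdot j_\omega=S_\omega:=\int\mathcal S\,hf\,dp,
\end{equation}
where
\begin{equation}\label{S}
\begin{aligned}
\mathcal S={}&2(\partial_t\phi+v\cdot\nabla_x\phi)-\vartheta\,(\partial_t\phi-\omega\cdot\nabla_x\phi)\\
&-\sigma e^{2\phi}\Big[\frac{\chi^2}{p^0}+\nabla\chi^2\cdot(v+\vartheta\omega)-\nu\chi^2(1-\vartheta)\Big].
\end{aligned}
\end{equation}
The second line of~\eqref{S} is bounded. In terms of $Z=\nabla_x\phi-\omega\,\partial_t\phi$, the first line equals $2(1+\omega\cdot v)\partial_t\phi+(2v+\vartheta\omega)\cdot Z$. Therefore
\begin{equation}\label{Sbound}
|S_\omega-2\mu\,\partial_t\phi|\leq Cm_\omega(1+|Z|).
\end{equation}
Let $\mathfrak m(t)=\sup_{x,\omega}m_\omega(t,x)$ and $\mathcal N(t)=\|\mathfrak m\|_{L^1(0,t)}+\|\mathfrak m\|_{L^2(0,t)}$.

\begin{lemma}\label{repr}
With $r=|y-x|$,
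\[
|\partial_tu(t,x)|\leq C(1+t)^{3/2}(1+\mathcal N(t))+\frac1{2\pi}\int_{r\leq t}(\mu|\partial_t\phi|)(t-r,y)\,\frac{dy}r.
\]
\end{lemma}
\begin{proof}
Take $\omega=(y-x)/r$ and evaluate all integrands at $(t-r,y)$. Differentiating~\eqref{kirch} gives
\[
4\pi\,\partial_tu=\frac1t\int_{r=t}\mu\,dS_y+\int_{r\leq t}\partial_t\mu\,\frac{dy}r.
\]
By~\eqref{moment}, $\partial_t\mu=S_\omega-(\nabla-\omega\partial_t)\cdot j_\omega$, with derivatives taken at fixed $\omega$. Let $J(y)=j_{\omega(y)}(t-r,y)$. Since $\nabla_\omega h=-hp/\ell$,
\[
\nabla_y\cdot J=(\nabla-\omega\partial_t)\cdot j_\omega-\frac{k_\omega}r,\qquad k_\omega=\int\frac{|p|^2-(\omega\cdot p)^2}{p^0\ell}\,hf\,dp.
\]
Here $0\leq k_\omega\leq2m_\omega$, as $|p|^2-(\omega\cdot p)^2\leq(p^0-\omega\cdot p)\ell$. An integration by parts yields
\begin{equation}\label{GS}
4\pi\,\partial_tu=\frac1t\int_{r=t}m_\omega\,dS_y-\int_{r\leq t}(\omega\cdot j_\omega+k_\omega)\,\frac{dy}{r^2}+\int_{r\leq t}S_\omega\,\frac{dy}r.
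\end{equation}
The first term is at most $4\pi t\,\mathfrak m(0)\leq Ct$. The second is at most $C\mathcal N(t)$ in modulus.

For the third term we use the energy identity for $\Box\phi=-\eta*\eta*\mu$ in the backward light cone of $(t,x)$. The flux density through its mantle is $|Z|^2/2$. A ball of radius $t$ meets at most $C(1+t)^3$ period cells, so~\eqref{L2} gives
\[
\int_{r\leq t}|Z|^2\,dy\leq C(1+t)^3\Big(1+\int_0^t\|\mu\|_2\|\partial_t\phi\|_2\,ds\Big)\leq C(1+t)^3.
\]
By the Cauchy-Schwarz inequality, $\int_{r\leq t}m_\omega(1+|Z|)r^{-1}dy\leq C(1+t)^{3/2}\mathcal N(t)$. We conclude with~\eqref{Sbound}.
\end{proof}

The last term in Lemma~\ref{repr} is estimated after integration along a path. The momentum of the path need only be continuous.

\begin{lemma}\label{path}
Let $P:[a,t]\to\R^3$ be continuous, with $0\leq a\leq t$. Let $\dot X(s)=v(s,X(s),P(s))$, and suppose that $p^0\leq R$ along this path, where $R\geq2$. Then
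\[
\int_a^t\big(e^{2\phi}|\partial_t\phi|\big)(s,X(s))\,ds\leq C+C\int_0^te^{-\kappa s}\mathcal N(s)\,ds+C\sqrt{\log R}\int_0^t\|\mu(s)\|_\infty\,ds.
\]
\end{lemma}
\begin{proof}
We insert Lemma~\ref{repr} into the time derivative of~\eqref{kirch}. As $(1+s)^{3/2}e^{-2\kappa s}\leq Ce^{-\kappa s}$, all contributions but one are bounded by the first two terms on the right. Let $K=\mu|\partial_t\phi|$ and $\theta(s)=e^{2\phi(s,X(s))}$. Because of the mollification, the remaining contribution is a constant times an average over $z$ of
\[
\int_0^t\int_{\max(a,\tau)}^t\int_{S^2}\theta(s)\,(s-\tau)\,K\big(\tau,X(s)-z+(s-\tau)\omega\big)\,d\omega\,ds\,d\tau.
\]
Fix $z$ and $\tau$, and restrict $s$ to an interval $[i,i+1]$ with $i\in\mathbb N_0$. Following~\cite{Pa}, consider the map $(s,\omega)\mapsto y=X(s)-z+(s-\tau)\omega$. It is injective, because $s-|y+z-X(s)|$ is strictly increasing in $s$. Its Jacobian is $(s-\tau)^2(1+\omega\cdot\dot X)$, and its range lies in a ball of radius $i+2$. By the Cauchy-Schwarz inequality, the integral in $(s,\omega)$ is at most
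\[
C(1+i)^{3/2}\,\|K(\tau)\|_{L^2(\T^3)}\Big(\int\theta(s)^2\int_{S^2}\frac{d\omega}{1+\omega\cdot\dot X(s)}\,ds\Big)^{1/2}.
\]
By~\eqref{ang2}, the integrand of the $s$-integral is at most $Ce^{4\phi}(1+|\phi|+\log R)\leq Ce^{-2\kappa i}\log R$. Also $\|K(\tau)\|_2\leq C\|\mu(\tau)\|_\infty$ by~\eqref{L2}. Summing over $i$ and integrating in $\tau$ finishes the proof.
\end{proof}

\subsection{The Fokker-Planck equation}
We now prove the bound on $f$ in Proposition~\ref{uniform}. Fix $(t,x,p)$ and let $R=p^0(t,x,p)$. Along~\eqref{sde}, It\^o's formula gives
\[
dp^0=\Big[-\frac{e^{2\phi}}{p^0}\partial_t\phi+\sigma e^{2\phi}\nabla_p\cdot(\chi^2p)+\sigma\nu e^{2\phi}\chi^2|v|^2p^0\Big]d\tau+dN,\qquad d\langle N\rangle=2\sigma e^{2\phi}\chi^2|v|^2p^0\,d\tau,
\]
where $N$ is a continuous local martingale. The process
\[
Y_\tau=p^0\exp\Big(-\sigma\nu\int_0^\tau e^{2\phi}\chi^2|v|^2\,d\tau'\Big)
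\]
satisfies $Y_0=R$ and $Y\leq p^0\leq LY$. It obeys the same equation without the friction term, the other terms being multiplied by a factor in $(0,1]$.

Stop $Y$ when it leaves $(R/2,2R)$. Let $\mathcal W$ be the supremum of the integral in Lemma~\ref{path} over all $a\in[0,t]$ and all paths with $p^0\leq2LR$, the upper limit of integration being $t$. Up to the stopping time, the drift of $Y$ has total size at most $2\mathcal W/R+C_1$. Its martingale part has quadratic variation at most $C_2R$.

Choose $R_0\geq\max(3,A,8C_1)$ so large that $p^0<R_0/2$ on the support of $\fin$ at time $0$. Suppose that $R\geq R_0$ and $\mathcal W\leq R^2/16$. A path on which $Y$ stays in $(R/2,2R)$ contributes nothing to~\eqref{FK}. On any other path the martingale part must reach $R/4$ in modulus. The exponential martingale inequality~\cite[Chapter~IV]{RY} bounds the probability of this event by $2e^{-cR}$, with $c=1/(32C_2)$. Thus
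\begin{equation}\label{tail}
R\geq R_0\ \text{ and }\ \mathcal W\leq R^2/16\quad\Longrightarrow\quad f(t,x,p)\leq2Fe^{-c|p|}.
\end{equation}

Let $\cP(t)$ be the least number $\geq R_0$ such that $f(s,x,p)\leq2Fe^{-c|p|}$ whenever $s\leq t$ and $|p|>\cP(t)$. It is non-decreasing. It is finite by~\eqref{tail}, since $\partial_t\phi$ is bounded on bounded time intervals. The function $z\mapsto z\log(1+b/z)$ is increasing for $b>0$, so $e^\phi\log(1+2|p|e^{-\phi})\leq C\log(2+|p|)$. Together with~\eqref{ang1} this gives
\[
\mathfrak m(s)\leq Ce^{-\kappa s}\cP(s)^2\log\cP(s),\qquad\|\mu(s)\|_\infty\leq Ce^{-2\kappa s}\cP(s)^2.
\]
In particular $\mathcal N\leq C\cP^2\log\cP$.

If $\cP(t)>R_0$, the conclusion of~\eqref{tail} fails at points with time $s\leq t$ and with $|p|$ arbitrarily close to $\cP(t)$. At these points $|p|\leq R\leq2\cP(t)$ and $R^2<16\mathcal W$. By Lemma~\ref{path},
\[
\cP(t)^2\leq C+C\int_0^te^{-\kappa s}\cP^2\log\cP\,ds+C\sqrt{\log\cP(t)}\int_0^te^{-\kappa s}\cP^2\,ds.
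\]
This also holds if $\cP(t)=R_0$. Divide by $\sqrt{\log\cP(t)}$ and use the monotonicity of $\cP$. The function $\mathcal Q=\cP^2/\sqrt{\log\cP}\geq\cP$ then satisfies
\[
\mathcal Q(t)\leq C+C\int_0^te^{-\kappa s}\,\mathcal Q\log\mathcal Q\,ds.
\]
The double logarithm of the right side has derivative at most $Ce^{-\kappa t}$. Hence $\cP\leq C$, and so $f\leq Ce^{-c|p|}$.

\subsection{Second derivatives of the field}\label{second}
For $\xi\in2\pi\mathbb Z^3\setminus\{0\}$ we denote Fourier coefficients by a hat and put
\[
z_\pm(t,\xi)=\partial_t\hat u\pm i|\xi|\hat u=\int_0^te^{\pm i|\xi|(t-s)}\hat\mu(s,\xi)\,ds.
\]
With $\omega=\pm\xi/|\xi|$, the identities~\eqref{moment} give $\pm i|\xi|\hat\mu=\hat S_\omega-(\partial_t\mp i|\xi|)\hat m_\omega$. Therefore
\[
\pm i|\xi|z_\pm=e^{\pm i|\xi|t}\hat m_\omega(0)-\hat m_\omega(t)+\int_0^te^{\pm i|\xi|(t-s)}\hat S_\omega(s)\,ds.
\]
For a family of functions $b_\omega(x)$ let $\|b\|_*^2=\sum_{\xi\neq0}\sum_\pm|\hat b_{\pm\xi/|\xi|}(\xi)|^2$. We have shown that
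\begin{equation}\label{H2}
\|\nabla_x\partial u(t)\|_2\leq\|m(0)\|_*+\|m(t)\|_*+\int_0^t\|S(s)\|_*\,ds.
\end{equation}

To separate the dependence on $x$ from that on $\omega$, substitute $p=e^\phi q$. Write $q^0=\sqrt{1+|q|^2}$, $\lambda=q^0+\omega\cdot q$ and $G(t,x,q)=e^{4\phi}f(t,x,e^\phi q)$. Then $hf\,dp=\lambda^{-1}G\,dq$ and $\vartheta=1/(q^0\lambda)$. By~\eqref{S}, $\mathcal S$ is a linear combination of $1$, $\vartheta$ and the components of $\vartheta\omega$, with coefficients that do not depend on $\omega$. Hence $m_\omega$ and $S_\omega$ are finite sums of terms
\[
b_\omega(x)=\int k(q,\omega)\,\alpha(x,q)\,G(x,q)\,dq,\qquad|k|\leq2/\lambda,\qquad|\alpha|\leq C(1+|\partial\phi|).
\]
By~\eqref{ang1}, $\int\lambda^{-2}(q^0)^{-4}dq$ is a finite constant independent of $\omega$. The Cauchy-Schwarz inequality in $q$ and Parseval's identity in $x$ then give
\[
\|b\|_*^2\leq C\iint(q^0)^4\alpha^2G^2\,dq\,dx\leq C\int(1+|\partial\phi|)^2\,e^\phi\int(p^0)^4f^2\,dp\,dx\leq Ce^{-\kappa t}.
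\]
In the last step we used~\eqref{L2} and the bound on $f$. So the right side of~\eqref{H2} is bounded. By~\eqref{kirch} and~\eqref{L2}, $\|\partial\phi\|_{H^1}\leq C$, and Proposition~\ref{uniform} is proved.\qed

\subsection{Existence}
Let $(f_n,\phi_n)$ solve~\eqref{reg}, with $n<\infty$. Since $\phi_n\leq U$, condition~\eqref{H} holds on any $[0,T]$ with $\kappa=1$ and some $A=A(T)$. By Proposition~\ref{uniform} and~\eqref{L2}, the triple $(\phi_n,\partial_t\phi_n,\partial_t^2\phi_n)$ is bounded in $H^2\times H^1\times L^2$ on $[0,T]$, and $f_n\leq C_Te^{-c_T|p|}$.

We pass to a subsequence such that, for every $T$, $\phi_n\to\phi$ uniformly on $[0,T]\times\T^3$ and $\partial\phi_n\to\partial\phi$ in $C([0,T];L^2)$. The equation makes $f_n$ weakly equicontinuous in time. We may thus assume that $f_n(t)\to f(t)$ weakly-$*$ in $L^\infty$ for every $t$. In the weak form of~\eqref{reg} the density appears linearly, and its coefficients converge strongly in $L^2_{\rm loc}$. The exponential bound controls large momenta. Hence $(f,\phi)$ is a solution, and its mass is $M$.

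By weak lower semicontinuity the limit inherits the last two statements of Lemma~\ref{basic}, with $E$ in place of $E_n$, and
\begin{equation}\label{Ebound}
E(t)\leq E(0)+3\sigma M\int_0^te^{2U(s)}\,ds.
\end{equation}
It also inherits the bounds of Proposition~\ref{uniform}, with $\chi=1$, whenever~\eqref{H} holds for all large $n$. For the bound on $\nabla_pf$ we use that $e^{2\phi_n}D$ converges locally uniformly to a positive definite matrix.

\subsection{Asymptotic behavior of the field}
From now on $(f,\phi)$ is either the solution just constructed or a classical solution. Integrating~\eqref{N} gives
\[
\ddot{\bar\phi}=-\int\mu\,dx<0.
\]
The next lemma is the inhomogeneous version of the mass-energy inequality in~\cite{ACP}.

\begin{lemma}\label{massenergy}
Given $E^*,H^*>0$, there is $\Gamma=\Gamma(M,E^*,H^*)>0$ such that
\[
\int\mu\,dx\geq\Gamma e^{2\bar\phi}
\]
at every time at which $E\leq E^*$ and $\iint f\log^+f\leq H^*$.
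\end{lemma}
\begin{proof}
Let $R=6E^*/M$ and $\Lambda=\exp(6H^*/M)$. Each of the sets $\{|p|>R\}$ and $\{f>\Lambda\}$ carries mass at most $M/6$. So for every measurable $V\subset\T^3$,
\[
\int_V\rho\,dx\leq\frac M3+\frac{4\pi}3R^3\Lambda|V|.
\]
Take $V=\{\phi<\bar\phi-d\}$. By the inequalities of Chebyshev and Poincar\'e, $|V|\leq E^*/d^2$. We fix $d=d(M,E^*,H^*)$ so large that $V$ carries at most half of the mass. Then
\[
\frac{M^2}4e^{2\bar\phi-2d}\leq\Big(\iint e^\phi f\Big)^2\leq\Big(\iint\frac{e^{2\phi}f}{p^0}\Big)\Big(\iint p^0f\Big)\leq E^*\int\mu\,dx.\qedhere
\]
\end{proof}

\begin{lemma}\label{turn}
There is a time $t_*$ with $\dot{\bar\phi}(t_*)<0$ in each of the cases (a), (b), (c), and also whenever $\sup_tE(t)<\infty$.
\end{lemma}
\begin{proof}
The function $\dot{\bar\phi}$ is strictly decreasing. So it suffices to find a time at which $\dot{\bar\phi}\leq0$, and we may assume $\bar\phi_1>0$. By Lemma~\ref{basic}, $\iint f\log^+f\leq H^*$ for all $t$ and some $H^*>0$. If $\nu=0$, then $H^*$ depends only on $\fin$.

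Suppose that $E\leq E^*$ and $\dot{\bar\phi}>0$ on $[0,T]$. Then $\bar\phi\geq\bar\phi_0$ on this interval, and Lemma~\ref{massenergy} gives $0<\dot{\bar\phi}(T)\leq\bar\phi_1-T\Gamma e^{2\bar\phi_0}$. Hence
\[
T<T(E^*):=\frac{\bar\phi_1e^{-2\bar\phi_0}}{\Gamma(M,E^*,H^*)}.
\]
This proves the claim if the energy is bounded. That is so in case (a) by~\eqref{Ebound}, and in case (b) by Lemma~\ref{basic}. In case (c) define
\[
T_*=T(2E(0)),\qquad\sigma_*=E(0)\Big(3M\int_0^{T_*}e^{2U(s)}\,ds\Big)^{-1}.
\]
If $\sigma\leq\sigma_*$, then $E\leq2E(0)$ on $[0,T_*]$ by~\eqref{Ebound}. Therefore $\dot{\bar\phi}(T_*)\leq0$.
\end{proof}

We now pass from the mean to a pointwise bound. Write $\dot{\bar\phi}(t_*)=-2\kappa<0$. For large $n$ we have $\dot{\bar\phi}_n(t_*)\leq-\kappa$; for a classical solution, read $\phi_n=\phi$. Let $y_n$ be the free wave with the same Cauchy data as $\phi_n$ at time $t_*$. Since $\Box\phi_n\leq0$ and the wave kernel is non-negative, $\phi_n\leq y_n$ for $t\geq t_*$. The mean of $y_n$ is affine in $t$, with slope at most $-\kappa$. The norm $\|\nabla_x\partial y_n\|_2$ is conserved and $H^2(\T^3)\subset L^\infty$, so
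\[
\|y_n(t)-\bar y_n(t)\|_\infty\leq C\|\nabla_x\partial\phi_n(t_*)\|_2\leq C.
\]
Here we used Proposition~\ref{uniform} on $[0,t_*]$. It follows that $\phi_n\leq C-\kappa t$ for all $t\geq0$, uniformly in $n$.

Thus~\eqref{H} holds for all $T$ with the same constants. A second application of Proposition~\ref{uniform} gives the last three bounds in~\eqref{bounds}. In particular $E\leq C$ and $\mu\leq Ce^{2\phi}\leq Ce^{-2\kappa t}$. Define
\[
\Psi(t,x)=\frac1{4\pi}\int_t^\infty(s-t)\int_{S^2}\mu\big(s,x+(s-t)\omega\big)\,d\omega\,ds\geq0.
\]
Then $\Box\Psi=\mu$, and
\begin{equation}\label{Psi}
\|\Psi(t)\|_\infty\leq\int_t^\infty(s-t)\|\mu\|_\infty\,ds,\qquad\|\partial\Psi(t)\|_2\leq\int_t^\infty\|\mu\|_2\,ds,\qquad\bar\Psi(t)=\int_t^\infty(s-t)\,\bar\mu\,ds.
\end{equation}
The function $\phi+\Psi$ is a free wave. It therefore has the form $\gamma-\beta t+w$ with $\bar w=0$, and $\beta\geq\kappa$ because $\phi\leq C-\kappa t$.

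The energy of each Fourier mode of $w$ is constant. By~\eqref{Psi} it is the limit, as $t\to\infty$, of the energy of the same mode of $\phi$. Fatou's lemma gives $\|\nabla_x\partial w\|_2\leq C$. Hence $(w,\partial_tw)\in C(\R;H^2\times H^1)$, $w$ is bounded, and $|\phi+\beta t|\leq C$.

This improves the bound on the source to $\mu\leq Ce^{-2\beta t}$, while Lemma~\ref{massenergy} gives $\bar\mu\geq ce^{-2\beta t}$. Inserting both into~\eqref{Psi} yields~\eqref{expansion}. The proof of Theorem~\ref{main} is complete.\qed

\subsection{The collisionless spacetimes}\label{geometry}
Let $\sigma=0$. Theorem~1 of~\cite{C06} gives a unique global solution $(f,\phi)\in C^1\times C^2$ on $\R^3$ for data $\fin\in C^1_c$, $\phi_0\in C^3_b\cap H^1$, $\phi_1\in C^2_b\cap L^2$. It is stated there for the equivalent unknown $e^{4\phi}f(t,x,e^\phi p)$. The propagation speed is at most one, so truncating periodic data outside large balls gives a unique classical solution on $\T^3$. It exists for all $t\in\R$, by the symmetry $(t,p)\mapsto(-t,-p)$.

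In this model we obtain analogues of the recollapse conjecture for closed universes~\cite{BGT} and of strong cosmic censorship. No genericity assumption is needed.

\begin{corollary}
Let $\sigma=0$, and consider the spacetime $(\R\times\T^3,\mathfrak g)$ of the classical solution. The lengths of all timelike curves are bounded by one constant. Every inextendible null geodesic has finite affine length, and $\mathrm{Ric}(k,k)$ is unbounded at both of its ends, $k$ being its tangent. The spacetime is not isometric to a proper open subset of a connected Lorentzian manifold with a $C^2$ metric.
\end{corollary}
\begin{proof}
By Theorem~\ref{main}, $e^\phi$ is comparable to $e^{-\beta_\pm|t|}$ as $t\to\pm\infty$, for some $\beta_\pm>0$. Timelike curves have length at most $\int_\R\max_xe^\phi\,dt<\infty$.

Null geodesics are straight null lines, with affine parameter $ds=e^{2\phi}dt$. So $s$ tends to a finite value $s_*$ as $t\to\infty$, and $\Omega=e^\phi$ is comparable to $\sqrt{s_*-s}$. The conformal transformation law of the Ricci tensor gives $\Omega''(s)=-\frac12\mathrm{Ric}(k,k)\,\Omega$. If $\mathrm{Ric}(k,k)$ were bounded near $s_*$, then $\Omega'$ would be bounded and $\Omega=O(s_*-s)$, a contradiction. The past end is treated in the same way.

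Any two points of a connected Lorentzian manifold are joined by a broken null geodesic. In a proper extension, some null geodesic would thus leave the original spacetime with $\mathrm{Ric}(k,k)$ bounded. We have just excluded this.
\end{proof}

\section{Long time limit of the particle density}\label{sec3}
Since $e^\phi\to0$, the velocity $v$ approaches $\hat p=p/|p|$. We therefore follow $f$ along the massless free flow, and set
\[
\Phi_t(x,p)=(x+t\hat p,p),\qquad g(t)=f(t)\circ\Phi_t.
\]
On $\{p\neq0\}$ the map $\Phi_t$ is a smooth volume preserving diffeomorphism.

\begin{theorem}\label{freeze}
Let $(f,\phi)$ be a solution that satisfies the conclusions of Theorem~\ref{main}. There is a function $f_\infty$, with $0\leq f_\infty\leq Ce^{-c|p|}$ and $\iint f_\infty=M$, such that
\begin{equation}\label{strong}
\lim_{t\to\infty}\|g(t)-f_\infty\|_{L^q(\T^3\times\R^3)}=0,\qquad1\leq q<\infty.
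\end{equation}
For every $\Theta\in C_c^2$ supported in $\{p\neq0\}$,
\begin{equation}\label{weak}
\Big|\iint(g(t)-f_\infty)\,\Theta\Big|\leq C_\Theta(1+t)^4e^{-2\beta t}.
\end{equation}
Moreover the matter becomes homogeneous: $\rho(t)\to M$ in $L^2(\T^3)$.
\end{theorem}
\begin{proof}
Let $z=(x,p)$ and
\[
b=\Big(v-\hat p,\ -\frac{e^{2\phi}}{p^0}\nabla_x\phi-\sigma\nu e^{2\phi}p\Big),\qquad a=\sqrt\sigma\,e^\phi\begin{pmatrix}0\\D^{1/2}\end{pmatrix},
\]
so that $a$ is a $6\times3$ matrix. Equation~\eqref{FP} reads $\partial_tf+\hat p\cdot\nabla_xf+\dv_z(bf)=\dv_z(aa^T\nabla_zf)$. Pull back $b$ and $a$ by setting $B=(d\Phi_t)^{-1}(b\circ\Phi_t)$ and $\mathsf A=(d\Phi_t)^{-1}(a\circ\Phi_t)$. Then, on $\{p\neq0\}$,
\begin{equation}\label{geq}
\partial_tg+\dv_z(Bg)=\dv_z(\mathsf A\,\mathcal U),\qquad\mathcal U:=\mathsf A^T\nabla_zg=(a^T\nabla_zf)\circ\Phi_t.
\end{equation}
By~\eqref{bounds}, $\int_0^\infty\|\mathcal U\|_2^2\,dt<\infty$.

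Let $\mathcal O=\T^3\times\{r<|p|<1/r\}$ with $0<r<1$. On $\mathcal O$, the functions $e^{-2\phi}(v-\hat p)$, $1/p^0$ and $D^{1/2}$ are smooth in $(e^\phi,p)$ up to $e^\phi=0$, see~\eqref{root}. The first two derivatives of $\Phi_t^{\pm1}$ are $O(1+t)$. Using~\eqref{bounds} and the embedding $H^1(\T^3)\subset L^4$ we find
\begin{equation}\label{BA}
\|B\|_{H^1(\mathcal O)}\leq C(1+t)^2e^{-2\beta t},\qquad\|\mathsf A\|_{H^1(\mathcal O)}\leq C(1+t)^2e^{-\beta t}.
\end{equation}
For $\Theta\in C^2_c(\mathcal O)$ it follows that
\[
\Big|\frac d{dt}\int g\,\Theta\,dz\Big|=\Big|\int g\,\big(B\cdot\nabla\Theta+\dv(\mathsf A\mathsf A^T\nabla\Theta)\big)\,dz\Big|\leq C_\Theta(1+t)^4e^{-2\beta t}.
\]
As $0\leq g\leq Ce^{-c|p|}$, the function $g(t)$ converges weakly to some $f_\infty$ with the stated bound and mass, and~\eqref{weak} holds.

To obtain strong convergence we show that no $L^2$ norm is lost in the limit. Let $\theta\in C_c^\infty(\mathcal O)$ and $k=\theta g$. Let $\eta_\varepsilon$ be a standard even mollifier in $z$, and $\zeta=\eta_\varepsilon*\eta_\varepsilon$. For small $\varepsilon$, equation~\eqref{geq} gives
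\[
\frac12\frac d{dt}\|\eta_\varepsilon*k\|_2^2=I_1+I_2+I_3,
\]
where
\[
I_1=\int kB\cdot\nabla(\zeta*k),\qquad I_2=-\int\theta\,\mathcal U\cdot\mathsf A^T\nabla(\zeta*k),\qquad I_3=\int(\zeta*k)\,(gB-\mathsf A\,\mathcal U)\cdot\nabla\theta.
\]
We use that $k$ is bounded and that $\int|z||\nabla\zeta|\,dz\leq C$ uniformly in $\varepsilon$. Since $\nabla\zeta$ is odd,
\[
|I_1|=\frac12\Big|\iint k(z)k(z')\,(B(z)-B(z'))\cdot\nabla\zeta(z-z')\,dz\,dz'\Big|\leq C\|\nabla B\|_{L^1(\mathcal O)}.
\]
For $I_2$ we write
\[
\mathsf A^T\nabla(\zeta*k)=\zeta*\big(\theta\,\mathcal U+g\mathsf A^T\nabla\theta+k\dv\mathsf A\big)+\int(\mathsf A(z)-\mathsf A(z'))^T\nabla\zeta(z-z')\,k(z')\,dz',
\]
the divergence being taken column by column. On the support of $\theta$, the $L^2$ norm of this expression is at most $C(\|\mathcal U\|_2+\|\mathsf A\|_{H^1(\mathcal O)})$. The term $I_3$ is bounded by the Cauchy-Schwarz inequality. Altogether
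\[
|I_1+I_2+I_3|\leq C\big(\|B\|_{H^1(\mathcal O)}+\|\mathsf A\|^2_{H^1(\mathcal O)}+\|\mathcal U\|_2^2\big)=:\delta(t).
\]
The function $\delta$ does not depend on $\varepsilon$, and it is integrable on $(0,\infty)$ by~\eqref{BA}.

For fixed $\varepsilon$, weak convergence implies $\eta_\varepsilon*k(t)\to\eta_\varepsilon*(\theta f_\infty)$ in $L^2$. We integrate over $(t,\infty)$ and then let $\varepsilon\to0$, which yields
\[
\Big|\,\|\theta g(t)\|_2^2-\|\theta f_\infty\|_2^2\,\Big|\leq2\int_t^\infty\delta(s)\,ds\longrightarrow0.
\]
Hence $\theta g(t)\to\theta f_\infty$ strongly in $L^2$. Since $\theta$ and $r$ are arbitrary and $g\leq Ce^{-c|p|}$, we obtain~\eqref{strong}.

The convergence also holds in $L^2((1+|p|)^4dx\,dp)$. By the Cauchy-Schwarz inequality, $\rho(t,x)-\int f_\infty(x-t\hat p,p)\,dp$ then tends to zero in $L^2(\T^3)$. The last integral has mean $M$, and its other Fourier coefficients are
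\[
\int e^{-it\xi\cdot\hat p}\,\hat f_\infty(\xi,p)\,dp,\qquad\xi\neq0.
\]
Each of them tends to zero by the Riemann-Lebesgue lemma, applied in the variable $\xi\cdot\hat p$. They are dominated by the square summable sequence $C(\int(1+|p|)^4|\hat f_\infty(\xi,p)|^2dp)^{1/2}$. Thus $\rho(t)\to M$ in $L^2$.
\end{proof}

\appendix
\section*{Appendix: Identities for the diffusion matrix}
The matrix $D$ has the eigenvalue $p^0$ in the direction of $p$ and the eigenvalue $e^{2\phi}/p^0$ on $p^\perp$. A direct computation gives
\begin{equation}\label{root}
Dv=p,\qquad\nabla_p\cdot D=3v,\qquad D^{1/2}=\frac1{\sqrt{p^0}}\Big(e^\phi I+\frac{p\otimes p}{e^\phi+p^0}\Big),\qquad v-\hat p=-\frac{e^{2\phi}\,\hat p}{p^0(p^0+|p|)}.
\end{equation}
Since $\nabla_p\ell=v+\omega$, it follows that
\[
D\nabla_p\ell=\ell\,(v+\vartheta\omega),\qquad\nabla_p\cdot(D\nabla_p\ell)=\frac{3\ell}{p^0},\qquad\nabla_p\ell\cdot D\nabla_p\ell=\frac{\ell^2}{p^0},\qquad p\cdot\nabla_p\ell=\ell\,(1-\vartheta).
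\]
For $h=e^{2\phi}/\ell$ this gives
\[
D\nabla_ph=-h\,(v+\vartheta\omega),\qquad\nabla_p\cdot(D\nabla_ph)=-\frac h{p^0},\qquad p\cdot\nabla_ph=-h\,(1-\vartheta).
\]
Hence the adjoint of the collision operator, applied to $h$, namely
\[
\sigma e^{2\phi}\big[\nabla_p\cdot(\chi^2D\nabla_ph)-\nu\chi^2p\cdot\nabla_ph\big],
\]
equals $h$ times the second line of~\eqref{S}.

Let $\mathcal T$ be the transport operator on the left side of~\eqref{FP}. Then $\mathcal Tp^0=e^{2\phi}\partial_t\phi/p^0$ and $\mathcal Tp=-e^{2\phi}\nabla_x\phi/p^0$. So $\mathcal T\ell=\vartheta\ell\,(\partial_t\phi-\omega\cdot\nabla_x\phi)$, and $\mathcal Th$ equals $h$ times the first line of~\eqref{S}. The transport field is divergence free in $(x,p)$, and the second identity in~\eqref{moment} follows. The first one is the relation $h(1+\omega\cdot v)=e^{2\phi}/p^0$.

Finally, integration in polar coordinates gives
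\begin{equation}\label{ang1}
\int_{S^2}\frac{d\omega}\ell=\frac{4\pi}{|p|}\log\frac{p^0+|p|}{e^\phi}\leq\frac{4\pi}{|p|}\log\big(1+2|p|e^{-\phi}\big),\qquad\int_{S^2}\frac{d\omega}{\ell^2}=4\pi e^{-2\phi}.
\end{equation}
The same values result if we fix $\omega$ and integrate over the direction of $p$. Treating the cases $|v|\leq1/2$ and $|v|>1/2$ separately, we deduce
\begin{equation}\label{ang2}
\int_{S^2}\frac{d\omega}{1+\omega\cdot v}\leq C\big(1+\log(p^0e^{-\phi})\big).
\end{equation}

\end{document}
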